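\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\kb}{\varkappa_b}
\newcommand{\kg}{\varkappa_G}
\newcommand{\Helf}{\mathcal W_{\rm Hel}}
\newcommand{\Weps}{\mathcal W_\eps}
\newcommand{\Peps}{\mathcal P_\eps}
\newcommand{\Hv}{\mathbf H}
\newcommand{\Bv}{\mathbf B}
\newcommand{\var}{\mathbf v}
\newcommand{\test}{\mathcal T}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Diffuse approximation of the Helfrich functional]
{A short proof of the diffuse interface approximation of the Helfrich functional}
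\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the compactness and $\Gamma$-convergence theorem of Bellettini and
Mugnai for the diffuse Helfrich energy without using the theorem of R\"oger and
Sch\"atzle. One integration by parts expresses the Allen--Cahn energy as a flux
through a single level set. This identity yields equipartition of the energy
and, with Allard's compactness theorem, integrality of the limit.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth domain $\Omega\subseteq\R^3$, possibly unbounded. For an open set
$E\subset\Omega$ with $C^2$ boundary in $\Omega$, the Helfrich energy with zero
spontaneous curvature is
\[
\Helf(E):=\int_{\Omega\cap\partial E}
\Big[\frac{\kb}{2}H_{\partial E}^2+\kg K_{\partial E}\Big]\,d\Ha^2 .
\]
Here $H_{\partial E}$ and $K_{\partial E}$ are the sum and the product of the
principal curvatures. The constants $\kb,\kg$ are the bending and Gauss
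rigidities of the membrane $\partial E$. The integrand is the value, at the
second fundamental form, of the quadratic form
\[
Q(N):=\frac{\kb+\kg}{2}(\tr N)^2-\frac{\kg}{2}|N|^2 .
\]
Since $(\tr N)^2\le3|N|^2$, this form is positive definite on symmetric
$3\times3$ matrices when
\begin{equation}\label{constr}
\kg<0<3\kb+2\kg .
\end{equation}

Let $W(t):=(1-t^2)^2/4$. For $u\in C^2(\Omega)$ put $\nu:=\nabla u/|\nabla u|$,
with $\nu:=\mathbf e_3$ where $\nabla u=0$, and
\[
M:=\eps\nabla^2u-\frac{W'(u)}{\eps}\,\nu\otimes\nu .
\]
Bellettini and Mugnai \cite{BM} approximate $\Helf$ by the first of the two
functionals
\[
\Weps(u):=\frac1\eps\int_\Omega Q(M)\,dx,\qquad
\Peps(u):=\int_\Omega\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}{\eps}\Big)dx ,
\]
the second being the diffuse area of Modica and Mortola \cite{MM}. They work
under the condition $-1<\kg/\kb<0$, with $\kb>0$, and point out in
\cite[Section 9.1]{BM} that it can be weakened to \eqref{constr}. Their result
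concerns sequences such that
\begin{equation}\label{bound}
\sup_\eps\Peps(u_\eps)<+\infty,\qquad \sup_\eps\Weps(u_\eps)<+\infty ,
\end{equation}
and has the following parts, where $c_0:=\int_{-1}^1\sqrt{2W}\,dt$.

\smallskip\noindent
(\emph{Compactness and lower bound}, Theorem \ref{thm:main}.) A subsequence of
the diffuse interfaces converges to an integral varifold with second fundamental
form in $L^2$. Its Helfrich energy is at most $c_0^{-1}\liminf\Weps(u_\eps)$.

\smallskip\noindent
(\emph{Upper bound}, Theorem \ref{thm:sup}.) Every bounded $C^2$ set admits a
recovery sequence.

\smallskip\noindent
(\emph{$\Gamma$-limit on smooth sets}, Corollary \ref{cor}.) At such sets the
$\Gamma$-limit, along sequences of bounded diffuse area, is $c_0\Helf$.

\smallskip
The two hard points are that the discrepancy
$\xi=\frac\eps2|\nabla u|^2-W(u)/\eps$ vanishes in the limit, and that the limit
varifold is integral. In \cite{BM} both are taken from the theorem of R\"oger
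and Sch\"atzle \cite{RS}, which Freguglia and Inversi \cite{FI} have recently
extended to all dimensions. These two papers assume a bound only on $\tr M$.
Their proofs need estimates of the positive part of $\xi$, a monotonicity
formula, density bounds and a blow-up analysis.

We show that none of this is needed when the whole matrix $M$ is controlled.
Multiplying the equation $\tr M=\eps\Delta u-W'(u)/\eps$ by an explicit function
of $u$, which jumps at a level $s$, we write the energy as a flux through
$\{u=s\}$ plus errors (Lemma \ref{lem:normal}). The discrepancy enters the errors
with a coefficient that vanishes at the wells $u=\pm1$. The Sobolev inequality
therefore disposes of it \emph{before} equipartition is known. Integrating in $s$
then gives equipartition. Fixing $s$ shows that the limit varifold is also a
limit of ordinary surfaces with bounded first variation, hence is integral. The
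only tool beyond basic real analysis is Allard's classical compactness theorem.

Several ingredients come from earlier work. The $W^{1,1}$ bound for $\xi$, and
the use of $\nabla\xi\rightharpoonup0$ to identify the limit curvature, are in
\cite[Proposition 4.6, Lemma 5.1]{BM}, following \cite{PT,To}. Multipliers
depending on $u$ are used to estimate the energy near the wells in \cite{Ch,HT}.
Control of the curvature of level sets through the coarea formula appears in
\cite{Be,Mu}. The closest argument is \cite[Section 7]{BM}, where level sets are
compared by integration by parts and a compactness theorem is applied to one of
them. There, however, equipartition and the energy estimate near the wells are
inputs from \cite{RS}. For stable solutions of the Allen--Cahn equation, Gazoulis
\cite[Section 5]{Ga} also combines fluxes through level sets with Allard's
theorem. What we add is the identity of Lemma \ref{lem:normal}, which removes
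those inputs. We also treat all the curvature terms through a single weak limit,
which covers the whole range \eqref{constr} at once.

Section \ref{sec:not} contains the notation and Section \ref{sec:known} the
results we quote. The theorems are stated in Section \ref{sec:stat} and proved in
Sections \ref{sec:main} and \ref{sec:smooth}. Section \ref{sec:final} contains
some comments, and Appendix \ref{app} recalls the definitions concerning
varifolds.

\section{Notation}\label{sec:not}

Repeated indices are summed, and matrices and tensors carry the Euclidean norm.
The parameter $\eps$ runs through a sequence tending to $0$, and subsequences are
not relabelled. The letter $K$ denotes a compact subset of $\Omega$. Constants
$C$ may depend on $K$ and on test functions, but not on $\eps$.

\subsection{Diffuse quantities}
Let $w(t):=\sqrt{2W(t)}=|1-t^2|/\sqrt2$, so that $c_0=2\sqrt2/3$. For
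$u\in C^2(\Omega)$ we set
\[
e:=\frac\eps2|\nabla u|^2+\frac{W(u)}\eps,\qquad
\xi:=\frac\eps2|\nabla u|^2-\frac{W(u)}\eps,\qquad
f:=\eps\Delta u-\frac{W'(u)}\eps,
\]
and $q:=\eps|\nabla u|-w(u)$. Then
\begin{equation}\label{basic}
\tr M=f,\qquad \nabla\xi=M\nabla u,\qquad w(u)|\nabla u|\le e .
\end{equation}
From $2\eps\xi=q\,(\eps|\nabla u|+w(u))$ we get
\begin{equation}\label{q}
|q|\,|\nabla u|\le2|\xi|,\qquad q^2/\eps\le2|\xi| .
\end{equation}

\subsection{Level sets}
Let $P:={\rm Id}-\nu\otimes\nu$. The set $\Sigma_s:=\{u=s,\ \nabla u\ne0\}$ is a
$C^2$ surface with tangent projection $P$. On $\{\nabla u\neq0\}$ we have
$\eps|\nabla u|\,\nabla\nu=\eps P\nabla^2u=PM$. Hence, with
$b:=PMP/(\eps|\nabla u|)$,
\begin{equation}\label{A}
A^u_{ijk}:=P_{il}\,\partial_lP_{jk}=-b_{ij}\nu_k-b_{ik}\nu_j,\qquad
H^u_i:=A^u_{jij}=-(\tr b)\,\nu_i ,
\end{equation}
and
\begin{equation}\label{AM}
\eps|\nabla u|\,\big(|\nabla P|+|A^u|+|H^u|\big)\le C|M| .
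\end{equation}
On $\{\nabla u=0\}$ we set $A^u$ and $H^u$ equal to zero.

\subsection{Test functions}
Let $\test$ be the class of functions $\varphi(x,S)$ in
$C^1(\Omega\times\R^{3\times3})$ that vanish for $x$ outside a compact subset of
$\Omega$. Their partial derivatives in $x_j$ and $S_{jk}$ are written
$\partial_j\varphi$ and $D_{jk}\varphi$. In integrals over $\Omega$ or $\Sigma_s$
these functions are evaluated at $(x,P(x))$. We write $\nabla[\varphi]$ for the
gradient of $x\mapsto\varphi(x,P(x))$ on $\{\nabla u\ne0\}$, extended by zero.
The diffuse varifold of $u$ is
\[
V_\eps(\varphi):=c_0^{-1}\int_\Omega\varphi\;\eps|\nabla u|^2\,dx .
\]

Critical points of $u$ cause no difficulty, for the following reason. The fields
$\varphi\nabla u$ and $\varphi|\nabla u|P\mathbf e_i$ are functions of
$(x,\nabla u)$ that are positively $1$-homogeneous in $\nabla u$ and $C^1$ where
$\nabla u\neq0$. They are therefore Lipschitz in $x$. They vanish on
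$\{\nabla u=0\}$, so their derivatives vanish almost everywhere on this set, as
does $\nabla^2u$.

\section{Preliminary known results}\label{sec:known}

We use the Sobolev and Rellich theorems for $W^{1,1}$ and the coarea formula
\cite{AFP}. A standard consequence of the latter is that, for $u\in C^2(\Omega)$
and almost every $s$,
\begin{equation}\label{GG}
\int_{\{u<s\}}\dv X\,dx=-\int_{\{u>s\}}\dv X\,dx=\int_{\Sigma_s}X\cdot\nu\,d\Ha^2
\end{equation}
for all Lipschitz fields $X$ with compact support in $\Omega$. We also use two
classical compactness theorems.

\begin{theorem}[{\cite[Theorem 6.4]{Al}, \cite[42.7, 42.8]{Si}}]\label{allard}
Let $V_h$ be integral varifolds in $\Omega$ converging to a varifold $V$. If
$\sup_h|\delta V_h|(K)<+\infty$ for every compact $K\subset\Omega$, then $V$ is
integral.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.4.2]{Hu}}]\label{pairs}
Let $V_h\to V$ be varifolds, and let $F_h$ be functions with values in a
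Euclidean space such that $\sup_h\int|F_h|^2dV_h<+\infty$. Then there is
$F\in L^2(V)$ such that, along a subsequence, $(V_h,F_h)\to(V,F)$ as
measure-function pairs. Whenever this convergence holds,
$\int|F|^2dV\le\liminf_h\int|F_h|^2dV_h$.
\end{theorem}

Applying the last inequality to linear images of $F_h$, we may replace
$|\cdot|^2$ in it by any nonnegative quadratic form.

\section{Statements of the main results}\label{sec:stat}

The first theorem is \cite[Theorem 4.1]{BM}, including all the conclusions that
are imported there from \cite{RS}. Quantities with a subscript $\eps$ refer to
$u_\eps$.

\begin{theorem}[Compactness and lower bound]\label{thm:main}
Assume \eqref{constr}, and let $u_\eps\in C^2(\Omega)$ satisfy \eqref{bound}.
Along a subsequence the following assertions hold.
\begin{itemize}
\item[(A)] There is a set $E$ of finite perimeter in $\Omega$ such that
$u_\eps\to2\chi_E-1$ in $L^1$ on every subset of $\Omega$ of finite measure.
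Moreover $\xi_\eps\to0$ in $L^1_{\rm loc}(\Omega)$, and the measures with
densities $e_\eps$, $\eps|\nabla u_\eps|^2$ and $2W(u_\eps)/\eps$ converge
weakly$^*$ to the same measure $\mu\ge c_0\Ha^2\res\partial^*E$.
\item[(B)] The varifolds $V_\eps$ converge to an integral varifold $V$, and
$\mu=c_0\mu_V$.
\item[(C)] $V$ is a curvature varifold with second fundamental form in $L^2$, and
$(V_\eps,A^{u_\eps})\to(V,A^V)$ as measure-function pairs.
\item[(D)] For every $Y\in C^1_c(\Omega;\R^3)$,
\begin{equation}\label{firstvar}
c_0\lim_{\eps\to0}\delta V_\eps(Y)
=\lim_{\eps\to0}\int_\Omega f_\eps\nabla u_\eps\cdot Y\,dx
=-\int_\Omega\Hv_V\cdot Y\,d\mu .
\end{equation}
Finally,
\begin{gather}
\liminf_{\eps\to0}\frac1\eps\int_\Omega f_\eps^2\,dx\ge c_0\int|\Hv_V|^2\,dV,
\label{willmore}\\
\liminf_{\eps\to0}\Weps(u_\eps)\ge c_0\int\Big[\frac\kb2|\Hv_V|^2
+\frac\kg2\big(|\Hv_V|^2-|\Bv_V|^2\big)\Big]dV .\label{liminf}
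\end{gather}
\end{itemize}
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:sup}
Let $E\subset\Omega$ be a bounded open set whose boundary in $\R^3$ is of class
$C^2$. There are $u_\eps\in C^2(\Omega)$ such that $u_\eps-(2\chi_E-1)\to0$ in
$L^1(\Omega)$, $e_\eps\,dx\rightharpoonup c_0\Ha^2\res\partial E$ in $\Omega$, and
\[
\Peps(u_\eps)\to c_0\Ha^2(\Omega\cap\partial E),\qquad
\Weps(u_\eps)\to c_0\Helf(E).
\]
\end{theorem}

\begin{corollary}[$\Gamma$-limit on smooth sets]\label{cor}
Assume \eqref{constr}, and let $E\subset\Omega$ be open with $C^2$ boundary in
$\Omega$. If $u_\eps\in C^2(\Omega)$ converge to $2\chi_E-1$ in
$L^1_{\rm loc}(\Omega)$ and $\sup_\eps\Peps(u_\eps)<+\infty$, then
\[
\liminf_{\eps\to0}\Weps(u_\eps)\ge c_0\Helf(E).
\]
Hence, for $E$ as in Theorem \ref{thm:sup}, the $\Gamma(L^1)$-limit of $\Weps$ at
$2\chi_E-1$, taken along sequences with bounded $\Peps$, is $c_0\Helf(E)$.
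\end{corollary}

\begin{remark}
The bound on $\Peps$ is not displayed in \cite[Corollary 4.3]{BM}. That corollary
is however deduced from a theorem which assumes it, and it is quoted with this
bound in \cite[Section 2.4.2]{BMO}. We claim nothing without it. In (A), the
convergence holds in $L^1(\Omega)$ when $\Omega$ has finite measure; in general
an interface may escape to infinity. The signs in \eqref{firstvar} correspond to
the convention $\delta V=-\Hv_V\mu_V$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with two identities valid for every $u\in C^2(\Omega)$ and $\eps>0$. The
first comes from a field normal to the level sets, the second from a tangential
one. For $s\in(-1,1)$ define
\[
g_\pm(t):=\frac13\Big(t-\frac2{t\pm1}\Big),\qquad
g_s(t):=\begin{cases}g_+(t)&\text{if }t>s,\\ g_-(t)&\text{if }t\le s.\end{cases}
\]
The choice is made so that $(1-t^2)g_\pm(t)$ is the primitive of $1-t^2$ that
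vanishes at $\pm1$.

\begin{lemma}\label{lem:normal}
For almost every $s\in(-1,1)$ and every $\varphi\in\test$,
\begin{equation}\label{normal}
\begin{split}
\frac{c_0}{w(s)}\int_{\Sigma_s}\varphi\,\eps|\nabla u|\,d\Ha^2
={}&\int_\Omega\varphi\,e\,dx+\int_\Omega\varphi\,\big(2g_s'(u)-1\big)\,\xi\,dx\\
&+\int_\Omega g_s(u)\big(\varphi f+\eps\nabla u\cdot\nabla[\varphi]\big)\,dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $g=g_\pm$. Multiplying $((1-t^2)g)'=1-t^2$ by $(1-t^2)/2$ gives
$gW'=2W(1-g')$. Since $\eps|\nabla u|^2=e+\xi$ and $2W(u)/\eps=e-\xi$,
\[
\dv\big(g(u)\,\eps\nabla u\big)=g'(e+\xi)+(1-g')(e-\xi)+gf=e+(2g'-1)\xi+gf .
\]
Apply \eqref{GG} to $\varphi\,g_+(u)\,\eps\nabla u$ on $\{u>s\}$ and to
$\varphi\,g_-(u)\,\eps\nabla u$ on $\{u<s\}$; in each case the pole of $g_\pm$
lies outside the relevant range of $u$. Add the two equalities. For almost every
$s$ the set $\{u=s\}$ has zero volume, so the volume terms give the right-hand
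side of \eqref{normal}. The boundary terms give the left-hand side, because
\[
g_-(s)-g_+(s)=\frac4{3(1-s^2)}=\frac{c_0}{w(s)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tang}
For $\eta\in C^0(\R)$, $\varphi\in\test$ and $i=1,2,3$,
\begin{equation}\label{tang}
\int_\Omega\big(P_{ij}\partial_j\varphi+A^u_{ijk}D_{jk}\varphi+H^u_i\varphi\big)\,
\eta(u)|\nabla u|\,dx=0 .
\end{equation}
In particular $\delta\var(\Sigma_s)=-H^u\,\Ha^2\res\Sigma_s$ for almost every $s$.
\end{lemma}

\begin{proof}
Since $|\nabla u||A^u|$ is locally bounded, we may assume $\eta\in C^1$. On
$\{\nabla u\ne0\}$ we have $P\nabla(\eta(u))=0$ and
\[
\partial_j\big(|\nabla u|P_{ij}\big)
=(\nabla^2u\,\nu)_i-\nu_i\Delta u-(P\nabla^2u\,\nu)_i
=-\nu_i\tr(P\nabla^2u)=|\nabla u|H^u_i .
\]
Thus the integrand in \eqref{tang} is the divergence of the compactly supported
Lipschitz field $\eta(u)\varphi|\nabla u|P\mathbf e_i$, and \eqref{tang} follows.
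Now take $\varphi=Y_i(x)$, sum over $i$ and use the coarea formula. As $\eta$ is
arbitrary, $\int_{\Sigma_s}(P_{ij}\partial_jY_i+H^u\cdot Y)\,d\Ha^2=0$ for almost
every $s$. It remains to let $Y$ vary in a countable dense subset of
$C^1_c(\Omega;\R^3)$.
\end{proof}

From now on $u=u_\eps$ is as in the theorem, and we mostly omit the subscript.
Since $Q$ is positive definite, \eqref{bound} gives
\begin{equation}\label{energy}
\int_\Omega\Big(e+\frac{|M|^2}\eps\Big)dx\le C .
\end{equation}

\subsection{Proof of (A)}
By \eqref{basic} and \eqref{energy},
$\int_\Omega(|\xi|+|\nabla\xi|)\,dx\le\int_\Omega(e+|M||\nabla u|)\,dx\le C$. By
the Sobolev inequality, $\xi$ is bounded in $L^{3/2}(K)$. Since
$\int_\Omega W(u)\,dx\le C\eps$, H\"older's inequality yields
\begin{equation}\label{holder}
\int_K|\xi|\,W(u)^{1/3}\,dx\le C\eps^{1/3}.
\end{equation}

Fix $a\in(0,1)$ and let $|s|<a$. The function
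$2g_\pm'(t)-1=\frac13\big(4(t\pm1)^{-2}-1\big)$ vanishes at $t=\pm1$. It is
bounded and Lipschitz on the half-line where it is used. Therefore, with
constants depending only on $a$,
\[
|2g_s'(t)-1|\le CW(t)^{1/3},\qquad |g_s(t)|\le C(1+|t|)\qquad(t\neq s).
\]
So the second integral on the right of \eqref{normal} is $O(\eps^{1/3})$, by
\eqref{holder}. By \eqref{AM} the third is at most
\[
C\int_K(1+|u|)\big(|M|+\eps|\nabla u|\big)\,dx\le C\eps^{1/2},
\]
where we used the Cauchy--Schwarz inequality, \eqref{energy} and
$u^2\le C(1+W(u))$. We have proved that, for $\varphi\in\test$ and uniformly for
almost every $s\in(-a,a)$,
\begin{equation}\label{key}
\frac{c_0}{w(s)}\int_{\Sigma_s}\varphi\,\eps|\nabla u|\,d\Ha^2
=\int_\Omega\varphi\,e\,dx+O(\eps^{1/3}).
\end{equation}

Take $\varphi=\varphi(x)\ge0$, multiply \eqref{key} by $w(s)/c_0$ and integrate
over $(-a,a)$. With $\theta_a:=c_0^{-1}\int_{-a}^aw\,ds$, the coarea formula gives
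\[
\int_{\{|u|<a\}}\varphi\,(e+\xi)\,dx=\theta_a\int_\Omega\varphi\,e\,dx+o(1).
\]
By \eqref{holder}, $\int_{\{|u|<a\}}\varphi|\xi|\,dx\to0$. As $|\xi|\le e$, we
obtain
\[
\int_\Omega\varphi|\xi|\,dx\le\int_{\{|u|\ge a\}}\varphi\,e\,dx+o(1)
=(1-\theta_a)\int_\Omega\varphi\,e\,dx+o(1).
\]
Letting first $\eps\to0$ and then $a\to1$, so that $\theta_a\to1$, we conclude
that
\begin{equation}\label{equi}
\xi\to0\quad\text{in }L^1_{\rm loc}(\Omega).
\end{equation}

Pass to a subsequence such that $V_\eps\to V$, and set $\mu:=c_0\mu_V$. By
\eqref{equi} the three measures in (A) converge to $\mu$, and
\begin{equation}\label{eV}
\int_\Omega\varphi\,e\,dx\to c_0V(\varphi)\qquad\text{for all }\varphi\in\test .
\end{equation}

The rest of (A) is the usual argument of \cite{MM}. Let $G(t):=\int_0^tw$. Then
$|G|\le C(1+W)$ and $|\nabla G(u)|\le e$, so a subsequence of $G(u_\eps)$
converges in $L^1_{\rm loc}$ and almost everywhere. Since $G$ is a homeomorphism
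of $\R$ and $\int_\Omega W(u_\eps)\,dx\to0$, the functions $u_\eps$ converge
almost everywhere to some $2\chi_E-1$. On sets of finite measure they are bounded
in $L^4$, hence converge in $L^1$. Finally $G(1)-G(-1)=c_0$, so lower
semicontinuity of the total variation gives $c_0|D\chi_E|\le\mu$.

\subsection{Proof of (B)}
By the coarea formula, \eqref{q} and \eqref{equi},
\[
\int_{-1}^1\int_{\Sigma_s\cap K}|q|\,d\Ha^2\,ds\le2\int_K|\xi|\,dx\to0 .
\]
Along a subsequence, the inner integral thus tends to zero for almost every $s$
and every $K$. On $\Sigma_s$ we have $\eps|\nabla u|=w(s)+q$. Hence \eqref{key}
and \eqref{eV} give $\int_{\Sigma_s}\varphi\,d\Ha^2\to V(\varphi)$ for all
$\varphi\in\test$, that is,
\begin{equation}\label{levels}
\var(\Sigma_s)\to V\qquad\text{for almost every }s\in(-1,1).
\end{equation}
On the other hand, by Lemma \ref{lem:tang}, \eqref{AM} and \eqref{energy},
\[
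\int_{-1}^1w(s)\,|\delta\var(\Sigma_s)|(\Omega)\,ds
\le\int_\Omega w(u)|\nabla u||H^u|\,dx
\le\frac C\eps\int_\Omega w(u)|M|\,dx\le C .
\]
By Fatou's lemma there is a level $s$ for which \eqref{levels} holds and
$\liminf_{\eps}|\delta\var(\Sigma_s)|(\Omega)<+\infty$. The varifolds
$\var(\Sigma_s)$ have multiplicity one, so $V$ is integral by Theorem
\ref{allard}.

\subsection{Proof of (C)}
On $\{\nabla u\ne0\}$, which carries $V_\eps$, define
\[
T^\eps_{ijk}:=-\frac{M_{ij}\,\nu_k}{\eps|\nabla u|} .
\]
Then $c_0\int|T^\eps|^2dV_\eps\le\eps^{-1}\int_\Omega|M|^2dx\le C$. By Theorem
\ref{pairs} we may assume that $(V_\eps,T^\eps)\to(V,T)$ with $T\in L^2(V)$.

Any expression that is linear in $T^\eps$, with coefficients continuous in $S$,
passes to the limit, since the coefficients can be absorbed in the test function.
In particular $T$ inherits the relations $T_{ijk}=T_{jik}$ and $T_{ijl}S_{lk}=0$.
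Moreover $\eps|\nabla u|^2T^\eps_{ijj}=-\partial_i\xi$ by \eqref{basic}, so for
$\zeta\in C^1_c(\Omega)$
\[
c_0\int T_{ijj}\,\zeta\,dV=\lim_{\eps\to0}\int_\Omega\xi\,\partial_i\zeta\,dx=0 .
\]
As $V$ is integral, \eqref{dirac} gives $T_{ijj}=0$. These three relations say
that at $V$-almost every $(x,S)$, if $n$ is a unit normal to $S$,
\begin{equation}\label{T}
T_{ijk}=-N_{ij}n_k\qquad\text{with $N$ symmetric and }Nn=0 .
\end{equation}
By \eqref{A}, $A^u_{ijk}=P_{il}(P_{jm}T^\eps_{lmk}+P_{km}T^\eps_{lmj})$. Hence
$(V_\eps,A^{u_\eps})\to(V,A)$, where by \eqref{T}
\begin{equation}\label{Alim}
A_{ijk}=-N_{ij}n_k-N_{ik}n_j .
\end{equation}

Now take $\eta=w$ in \eqref{tang}, and replace the weight $w(u)|\nabla u|$ by
$\eps|\nabla u|^2$. By \eqref{AM}, \eqref{energy} and \eqref{q}, the error is at
most
\[
C\int_K(1+|A^u|)|\nabla u||q|\,dx
\le C\int_K\big(\eps|\nabla u|+|M|\big)\frac{|q|}\eps\,dx
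\le C\Big(\int_K|\xi|\,dx\Big)^{1/2},
\]
which tends to zero. In the limit we find that $(V,A)$ satisfies \eqref{hutch}.
So $V$ is a curvature varifold and $A^V=A\in L^2(V)$.

\subsection{Proof of (D)}
Inserting \eqref{Alim} in \eqref{BH} we get
\[
(\Bv_V)^k_{ij}=T_{ijk},\qquad(\Hv_V)_k=T_{jjk}.
\]
Since $\eps|\nabla u|^2T^\eps_{jjk}=-f\,\partial_ku$, this gives the second
equality in \eqref{firstvar}. The first follows from
$\delta V_\eps(Y)\to\delta V(Y)=-\int\Hv_V\cdot Y\,d\mu_V$.

Let $R$ be a nonnegative quadratic form on symmetric matrices, and put
$\widehat R(T):=\sum_kR\big((T_{ijk})_{ij}\big)$. Then
$\widehat R(T^\eps)=R(M)/(\eps|\nabla u|)^2$ and $\widehat R(T)=R(N)$. Theorem
\ref{pairs} therefore gives
\[
c_0\int R(N)\,dV\le\liminf_{\eps\to0}c_0\int\widehat R(T^\eps)\,dV_\eps
\le\liminf_{\eps\to0}\frac1\eps\int_\Omega R(M)\,dx .
\]
We have $(\tr N)^2=|\Hv_V|^2$ and $|N|^2=|\Bv_V|^2$. The choice $R(N)=(\tr N)^2$
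gives \eqref{willmore}, and the choice $R=Q$ gives \eqref{liminf}. \qed

\section{Proofs of Theorem \ref{thm:sup} and of Corollary \ref{cor}}
\label{sec:smooth}

\subsection{Proof of Theorem \ref{thm:sup}}
We use the optimal profile, as in \cite{BP,BM}. We shift it slightly outwards, to
allow for contact between $\partial E$ and $\partial\Omega$.

Let $d$ be the signed distance from $\partial E$, positive in $E$. Choose $r>0$
such that $\{|d|<3r\}$ is a tubular neighbourhood on which $d$ is $C^2$. Let
$\beta\in C_c^\infty(-2r,2r)$ be equal to $1$ on $[-r,r]$. The function
$\gamma(t):=\tanh(t/\sqrt2)$ satisfies $\gamma'=w(\gamma)$, $\gamma''=W'(\gamma)$
and $\int_\R\gamma'^2\,dt=c_0$. Set
\[
u_\eps:=\beta(d)\,\gamma\Big(\frac{d+\sqrt\eps}\eps\Big)+(1-\beta(d))\sign d .
\]
Then $u_\eps\in C^2(\R^3)$, and $u_\eps-(2\chi_E-1)\to0$ in $L^1$ by dominated
convergence. On $\{|d|\ge r\}$ the difference $u_\eps-\sign d$ has bounded support
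and is $O(e^{-c/\eps})$ in $C^2$ for some $c>0$. This region contributes nothing
in the limit.

On $\{|d|<r\}$, with $t:=(d+\sqrt\eps)/\eps$, we have
\[
\nu=\nabla d,\qquad M=\gamma'(t)\nabla^2d,\qquad e=\gamma'(t)^2/\eps,\qquad
Q(M)/\eps=Q(\nabla^2d)\,e .
\]
On $\partial E$, $Q(\nabla^2d)$ is the integrand of $\Helf$. So all the assertions
follow if we show that, for $F$ bounded and continuous on $\{|d|<r\}$,
\[
\int_{\Omega\cap\{|d|<r\}}F\,e\,dx\to c_0\int_{\Omega\cap\partial E}F\,d\Ha^2 .
\]
Write $x=y+(\eps t-\sqrt\eps)\nabla d(y)$ with $y\in\partial E$. Then
$e\,dx=J_\eps\gamma'(t)^2\,dt\,d\Ha^2(y)$, where $J_\eps$ is bounded and tends to
$1$ pointwise. For fixed $(y,t)$, the point $x$ tends to $y$ along the exterior
normal of $E$. If $y\in\Omega$, then $x\in\Omega$ for small $\eps$. If
$y\in\partial\Omega$, the inclusion $E\subset\Omega$ forces the two exterior
normals at $y$ to agree, so $x\notin\Omega$ for small $\eps$. Dominated
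convergence concludes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
We may assume that the lower limit is a finite limit, and apply Theorem
\ref{thm:main}. We have $\mu_V\ge\Ha^2\res(\Omega\cap\partial E)$, and two
rectifiable sets have the same tangent plane almost everywhere on their
intersection. Hence $V\ge\var(\Omega\cap\partial E)$. The integrand $Q(N)$ in
\eqref{liminf} is nonnegative. It is therefore enough to show that $A^V$ agrees
almost everywhere on $\Omega\cap\partial E$ with the classical tensor of
$\partial E$. This locality property is known \cite{Ma}; we prove it by the usual
truncation argument.

Let $\Pi\in C^1(\Omega;\R^{3\times3})$ extend the tangent projection of
$\Omega\cap\partial E$. Fix $j,k$, and take $h\in C^1_c(\R^{3\times3})$ with
$h(Z)=Z_{jk}$ near $Z=0$. For $\zeta\in C^1_c(\Omega)$ and $\lambda>0$, use in
\eqref{hutch} the function
\[
\varphi(x,S):=\zeta(x)\,\lambda\,h\big((S-\Pi(x))/\lambda\big).
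\]
As $\lambda\to0$, $\varphi$ tends to zero uniformly. Its derivatives stay bounded,
and tend to zero outside $\{S=\Pi(x)\}$. By dominated convergence,
\[
\int_{\{S=\Pi(x)\}}\zeta\,\big(A^V_{ijk}-S_{il}\,\partial_l\Pi_{jk}\big)\,dV=0 .
\]
By \eqref{dirac}, $A^V_{ijk}=\Pi_{il}\partial_l\Pi_{jk}$ at $\Ha^2$-almost every
point of $\Omega\cap\partial E$, as required. The last assertion of the corollary
now follows from Theorem \ref{thm:sup}. \qed

\section{Final comments}\label{sec:final}

\subsection{Other dimensions}
The proofs hold in $\R^m$ for every $m\ge2$. The exponents $3/2$ and $1/3$ become
$m/(m-1)$ and $1/m$, and the bound $|2g_s'-1|\le CW^{1/m}$ remains true.
Condition \eqref{constr} becomes $\kg<0<m\kb+(m-1)\kg$, and $K_{\partial E}$ is
the second elementary symmetric function of the principal curvatures.

\subsection{By-products}
Formula \eqref{levels} is the unoriented form of the convergence of level sets in
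\cite[Theorem 4.4]{BM}; we have not treated the oriented refinements given there.
Also, \eqref{equi} and the $W^{1,1}$ bound show that $\nabla\xi_\eps\rightharpoonup0$
as measures and that $\xi_\eps\to0$ in $L^p_{\rm loc}(\Omega)$ for $p<3/2$. For
bounded $\Omega$ the Sobolev inequality holds up to the boundary, so the
convergence is in $L^p(\Omega)$, as in \cite[Proposition 4.6]{BM}.

\subsection{The role of the full matrix $M$}
A bound on $\tr M$ alone controls neither $\nabla\xi$ nor the curvature of the
level sets. Our argument therefore does not reprove the theorems of \cite{RS,FI}.
It shows that the approximation of the Helfrich functional does not depend on
them.

\appendix
\section{Varifolds and measure-function pairs}\label{app}

We follow \cite{Si,Hu}. A plane through the origin of $\R^3$ is identified with
its orthogonal projection $S$, and $G_2(\Omega)$ is the set of pairs $(x,S)$ with
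$x\in\Omega$. A \emph{varifold} $V$ is a Radon measure on $G_2(\Omega)$, and
$\mu_V$ is its projection on $\Omega$. Varifolds converge in the weak$^*$ sense.
We write $(V_h,F_h)\to(V,F)$ \emph{as measure-function pairs} if $V_h\to V$ and
$\int\varphi F_h\,dV_h\to\int\varphi F\,dV$ for all $\varphi\in C^0_c(G_2(\Omega))$.

The \emph{first variation} of $V$ is $\delta V(Y):=\int S_{ij}\partial_jY_i\,dV$,
and $|\delta V|$ is its total variation. A varifold is \emph{integral} if
$V(\varphi)=\int_\Sigma\varphi(x,T_x\Sigma)\,\theta\,d\Ha^2$ for a countably
$2$-rectifiable set $\Sigma$ and a function $\theta$ with positive integer values.
When $\theta\equiv1$ we write $V=\var(\Sigma)$. For an integral varifold, $S$ is
almost everywhere a function of $x$. Hence, for $F\in L^1_{\rm loc}(V)$,
\begin{equation}\label{dirac}
\int F\,\zeta(x)\,dV=0\ \text{ for all }\zeta\in C^1_c(\Omega)
\quad\Longrightarrow\quad F=0\ \ V\text{-a.e.}
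\end{equation}

An integral varifold is a \emph{curvature varifold with second fundamental form
in $L^2$} if there is $A=A^V\in L^2(V)$ such that
\begin{equation}\label{hutch}
\int\big(S_{ij}\partial_j\varphi+A_{ijk}D_{jk}\varphi+A_{jij}\varphi\big)\,dV=0
\qquad(\varphi\in\test,\ i=1,2,3).
\end{equation}
Such an $A$ is unique \cite{Hu}. The second fundamental form and the mean
curvature of $V$ are
\begin{equation}\label{BH}
(\Bv_V)^k_{ij}:=S_{jl}A_{ikl},\qquad(\Hv_V)_i:=A_{jij}.
\end{equation}
Taking $\varphi=Y_i(x)$ in \eqref{hutch} shows that $\delta V=-\Hv_V\mu_V$. For a
$C^2$ surface with tangent projection $\Pi$ one has
$A_{ijk}=\Pi_{il}\partial_l\Pi_{jk}$, and \eqref{BH} gives the classical objects.

\end{document}
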